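\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}

\newcommand{\SSPA}{Successive Shortest Path Algorithm}
\newcommand{\SA}{Simplex Algorithm}
\newcommand{\NSA}{Network Simplex Algorithm}
\newcommand{\SubsetSum}{\textsc{Subset Sum}}
\newcommand{\Gssp}{G_{\mathrm{ssp}}}
\newcommand{\Gns}{G_{\mathrm{ns}}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A Short Proof that the Simplex Algorithm is NP-mighty}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Disser and Skutella proved that every problem in NP can be decided by watching one bit during a run of the \SA{} or the \NSA{} with Dantzig's pivot rule, or of the \SSPA{}. Their proof uses two families of networks and follows the exponentially long runs iteration by iteration.

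We give a short proof that uses one network and never determines the sequence of augmenting paths or pivots. In this network, the potential difference between source and sink forces all other optimal node potentials. The reduced cost of one distinguished arc is therefore an explicit function of a single parameter, and it takes a negative value precisely if a given \SubsetSum{} instance is solvable. All we need to know about the algorithms is that they move this parameter across its range. The proof needs no tie-breaking perturbations and holds however ties are resolved.
\end{abstract}

\section{Introduction}

An algorithm can be much harder to predict than its problem is to solve. Linear programs are solvable in polynomial time, yet it is NP-hard to tell whether the simplex method will ever use a given variable. Proofs of such statements usually have to control every step of an exponentially long computation. In this paper we show that, for three classical algorithms, complementary slackness does nearly all of this work.

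\paragraph{\emph{Related literature.}}
Exponential examples go back to Klee and Minty~\cite{KM72} for linear programming and to Zadeh~\cite{Zadeh73} for minimum-cost flows. Disser and Skutella~\cite{DS} showed that long runs on flow networks can encode NP-hard problems, and introduced the term \emph{NP-mighty} for this phenomenon. Adler, Papadimitriou, and Rubinstein~\cite{APR14} designed a pivot rule whose path is PSPACE-complete to predict. Fearnley and Savani~\cite{FS15} obtained PSPACE-completeness for Dantzig's rule, by a much longer argument based on Markov decision processes. Their result concerns general linear programs and does not cover the two network algorithms. Recently, Disser and Mosis~\cite{DM26} transferred the results of~\cite{DS,FS15} to Wolfe's minimum-norm-point method.

\paragraph{\emph{A static approach.}}
We work with the notions of~\cite{DS}. The \emph{complete configuration} of a Turing machine is the binary encoding of its state, tape, and head position.

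\begin{definition}\label{def:mighty}
A Turing machine \emph{implicitly solves} a decision problem if a polynomial-time map assigns to each instance an input for the machine and a position in its complete configuration, such that the bit in this position changes during the run exactly for the yes-instances. The machine is \emph{NP-mighty} if it implicitly solves each problem in NP.
\end{definition}

By composing reductions, it suffices to implicitly solve one NP-complete problem. We also keep the conventions of~\cite{DS} on implementations: whether an arc carries flow, or whether a variable is basic, is recorded in a fixed bit whose position can be computed in polynomial time. As in~\cite{DS}, we specify the initial basis for the simplex method (see also the end of Section~\ref{sub:instance}).

The definition speaks about a run, but our reduction is static. We prove a statement about \emph{all} optimal flows and potentials of a network, and only then check that the algorithms visit enough of them.

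\paragraph{\emph{Considered algorithms.}}
The \emph{\SA{}} is the primal simplex method with Dantzig's rule, under which a nonbasic variable of most negative reduced cost enters the basis. The \emph{\NSA{}} is its specialization to minimum-cost flows. The \emph{\SSPA{}} begins with the zero flow and saturates a cheapest simple $s$-$t$-path of the residual network as long as there is one. See~\cite{AMO93} for background.

The two network algorithms are known to be close relatives. Zadeh~\cite{Zadeh73,Zadeh79} observed that, from a suitable start, Dantzig's rule reproduces the successive shortest paths; Cornelissen and Manthey~\cite{CM15} use this effect for a smoothed lower bound. In Section~\ref{sec:ns} we use this idea in the language of the parametric simplex method of Gass and Saaty~\cite{GS55}, and prove the version we need.

\paragraph{\emph{Main contribution.}}
We give a new proof of the main result of~\cite{DS}.

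\begin{theorem}\label{thm:main}
Each of the following is NP-mighty, however ties are broken: the \SA{} and the \NSA{} with Dantzig's pivot rule, and the \SSPA{}.
\end{theorem}

The layout of our network is due to Disser and Skutella: two recursive counters in the spirit of Zadeh's networks, with different costs and one arc~$e$ between their innermost nodes. A forced unit of flow along the cheap arcs and an expensive arc from source to sink also appear in their construction for the \NSA{}. Their analysis\footnote{Our comparisons refer to the arXiv version of November 2013.} requires a separate gadget for each network algorithm, an induction that lists the iterations of each gadget, perturbations that break ties, and a case distinction on how the iterations of the two counters interleave.

We replace all of this by one observation. If capacities triple from level to level, then each level of the counter acts on optimal potentials as a fold $y\mapsto\min\{y,K-y\}$, whatever the flow is. Repeated reflections of this kind are familiar from the Klee--Minty cube. Here they compute the distance from~$y$ to a set of subset sums, and the reduced cost of~$e$ tells whether two such sets meet. The same observation shows that the linear program is non-degenerate.

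\paragraph{\emph{Further results.}}
The proof also recovers the following consequence noted in~\cite{DS}.

\begin{corollary}\label{cor:basis}
It is NP-hard to predict whether the \SA{} brings a specified variable into the basis, even for non-degenerate minimum-cost flow problems.
\end{corollary}

We do not revisit the other corollaries of~\cite{DS}, some of which rest on exact iteration counts that our argument avoids.

\paragraph{\emph{Outline.}}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:ssp} builds the network and treats the \SSPA{}. Section~\ref{sec:ns} runs the two simplex algorithms on the same network, and Section~\ref{sec:conclusion} closes with two questions. The appendix contains the proofs in full; the only outside result they use, apart from the textbook description of the algorithms, is the NP-completeness of \SubsetSum{}.

\section{Preliminaries}\label{sec:prelim}

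Fix an instance of the NP-complete problem \SubsetSum{}~\cite{GJ79}: given positive integers $a_1,\dots,a_n$ and~$b$, decide whether $\sum_{i\in I}a_i=b$ for some $I\subseteq\{1,\dots,n\}$. Let $M:=1+b+\sum_i a_i$ and
\[
z^+:=1,\qquad w_i^+:=2^iM+a_i,\qquad z^-:=1+b,\qquad w_i^-:=2^iM .
\]
For each sign, define the set of integers
\[
S^\pm:=\Bigl\{z^\pm+\sum_{i\in I}w_i^\pm \;:\; I\subseteq\{1,\dots,n\}\Bigr\}.
\]
We write $\dist(y,S):=\min_{x\in S}|y-x|$.

\begin{proposition}\label{prop:sets}
We have $w_i^\pm\geq w_1^\pm+\dots+w_{i-1}^\pm$ for all~$i$. The \SubsetSum{} instance is solvable if and only if $S^+\cap S^-\neq\emptyset$.
\end{proposition}

Consider a network with terminals $s,t$ and a flow~$f$. The residual network contains every unsaturated arc, and the reverse, with negated cost, of every arc that carries flow. An arc is \emph{free} if its flow lies strictly between zero and its capacity. Given node potentials~$\pi$, an arc $(u,v)$ of cost~$c$ has \emph{reduced cost} $c+\pi(u)-\pi(v)$, and it is \emph{tight} if this is zero.

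We call $\pi$ a \emph{certificate} for~$f$ if no residual arc has negative reduced cost. Equivalently, unsaturated arcs have reduced cost at least zero, and arcs that carry flow have reduced cost at most zero. In particular, free arcs are tight. Two facts are immediate: the certificates for~$f$ form a convex set, and a certificate remains one if the flow is changed on tight arcs only.

The \emph{height} of~$\pi$ is $y:=\frac12(\pi(t)-\pi(s))$. Adding a constant to~$\pi$ changes neither the height nor any reduced cost, so we may assume $\pi(t)=-\pi(s)=y$ whenever convenient.

\section{\SSPA}\label{sec:ssp}

The first two subsections involve no algorithm. They are used again, unchanged, in Section~\ref{sec:ns}.

\subsection{A folding gadget}\label{sub:gadget}

Let $(z,w,S)$ be one of $(z^+,w^+,S^+)$ and $(z^-,w^-,S^-)$, and put
\[
K_i:=2z+w_1+\dots+w_i\qquad(i=0,\dots,n).
\]
The gadget has nodes $s_i,t_i$ for $i=0,\dots,n+1$, where $s_{n+1}=s$ and $t_{n+1}=t$. For $i=0,\dots,n$, \emph{level~$i$} consists of four arcs of capacity $3^{i+1}$ (see Figure~\ref{fig:gadget}):
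\begin{itemize}
\item the \emph{straight} arcs $(s_{i+1},s_i)$ and $(t_i,t_{i+1})$, of cost~$0$;
\item the \emph{crossing} arcs $(s_i,t_{i+1})$ and $(s_{i+1},t_i)$, of cost~$K_i$.
\end{itemize}
A flow on these arcs is \emph{admissible} if it respects the capacities, is conserved at $s_i$ and $t_i$ for $1\leq i\leq n$, and the net inflow of~$s_0$ and the net outflow of~$t_0$ both lie in $[1,2]$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[dot/.style={circle,fill,inner sep=2.2pt},>=stealth]
\node[dot,label=left:$s_{i+1}$] (S) at (-4,0) {};
\node[dot,label=right:$t_{i+1}$] (T) at (4,0) {};
\node[dot,label=above:$s_i$] (s) at (0,1.5) {};
\node[dot,label=below:$t_i$] (t) at (0,-1.5) {};
\draw[->,ultra thick] (S) -- node[above,sloped] {$0$} (s);
\draw[->,ultra thick] (t) -- node[below,sloped] {$0$} (T);
\draw[->,thick] (s) -- node[above,sloped] {$K_i$} (T);
\draw[->,thick] (S) -- node[below,sloped] {$K_i$} (t);
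\draw[dashed] (0,0) ellipse (1.05 and 1.35);
\node at (0,0) {\small levels $<i$};
\end{tikzpicture}
\caption{Level $i$ of the gadget, with straight arcs in bold and costs as labels. All four capacities are $3^{i+1}$. If a certificate has values $-y$ and $y$ at $s_{i+1}$ and $t_{i+1}$, then it has values $-y'$ and $y'$ at $s_i$ and $t_i$, where $y'=\min\{y,K_i-y\}$.}
\label{fig:gadget}
\end{figure}

In an admissible flow, the lower levels always draw some flow from~$s_i$, but never enough to fill an arc of level~$i$. Hence the two arcs of level~$i$ at~$s_i$ cannot both be at a bound, and this pins down the potential of~$s_i$. The same holds for~$t_i$.

\begin{lemma}\label{lem:gadget}
Let $f$ be an admissible flow in the gadget.
\begin{enumerate}
\item[(i)] For $i=0,\dots,n$, each of $s_i$ and $t_i$ is joined to $s_{i+1}$ or $t_{i+1}$ by a free arc.
\item[(ii)] If $\pi$ is a certificate for $f$ with $\pi(t)=-\pi(s)=y$, then
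\[
\pi(t_0)=-\pi(s_0)=z-\dist(y,S).
\]
\end{enumerate}
\end{lemma}

\subsection{A network that encodes \SubsetSum}\label{sub:network}

The network~$G$ consists of the gadgets for both signs, which share only $s$ and~$t$, and of one more arc
\[
e:=(s_0^+,t_0^-)\qquad\text{of capacity $1$ and cost $z^++z^--\tfrac12$.}
\]
Superscripts indicate the gadget. The network has $O(n)$ arcs and can be written down in polynomial time.

A \emph{$G$-flow} respects the capacities, has net inflow~$1$ at each of $s_0^\pm$ and net outflow~$1$ at each of $t_0^\pm$, and is conserved at all other nodes except $s$ and~$t$. Since $e$ has capacity~$1$, a $G$-flow is admissible in both gadgets. Let $f_0$ be the $G$-flow that is $1$ on all straight arcs and $0$ elsewhere. The zero potential is a certificate for~$f_0$.

Put $Y:=K_n^+$, so that $S^+\subseteq[0,Y]$. We call a sequence of $G$-flows a \emph{sweep} if each of them has a certificate and, for every $y\in[0,Y]$, at least one of them has a certificate of height~$y$.

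\begin{lemma}\label{lem:network}
Under any certificate of height~$y$ for any $G$-flow, the reduced cost of~$e$ is
\[
\dist(y,S^+)+\dist(y,S^-)-\tfrac12 .
\]
If the \SubsetSum{} instance is unsolvable, this is always positive, and no flow of a sweep uses~$e$. If it is solvable, every sweep contains a flow that saturates~$e$.
\end{lemma}

It remains to make each algorithm produce a sweep.

\subsection{The \SSPA{} implicitly solves \SubsetSum}\label{sub:ssp}

This algorithm starts from the zero flow, so we let it build $f_0$ first. Obtain $\Gssp$ from~$G$ by adding the four arcs $(s_0^\pm,t)$ and $(s,t_0^\pm)$, each of cost~$0$ and capacity~$1$. The result is an ordinary $s$-$t$-network with non-negative costs and no supplies or demands.

\begin{lemma}\label{lem:ssp}
After four iterations on $\Gssp$, none of which uses~$e$, the flow of the \SSPA{} on~$G$ is~$f_0$. From then on, its flows on~$G$ form a sweep.
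\end{lemma}

By Lemmas~\ref{lem:network} and~\ref{lem:ssp}, the flow on~$e$ changes from $0$ to~$1$ at some point if the instance is solvable, and stays~$0$ otherwise. This proves Theorem~\ref{thm:main} for the \SSPA{}.

\section{\SA{} and \NSA{}}\label{sec:ns}

A basic feasible solution of a minimum-cost flow problem is a feasible flow together with a spanning tree outside of which every arc is empty or saturated. The \NSA{} computes potentials that make the tree arcs tight, and selects a residual arc of most negative reduced cost. It sends as much flow as possible around the cycle that this arc closes in the tree, and drops from the cycle an arc that has reached a bound. It stops when no residual arc has negative reduced cost.

\subsection{A non-degenerate instance for the \NSA}\label{sub:instance}

Obtain $\Gns$ from~$G$ by adding a \emph{bypass} arc $\beta=(s,t)$ of cost $2Y$ and infinite capacity. Give $s$ a supply and $t$ a demand of $D:=3^{n+3}$, give each of $t_0^\pm$ a supply of~$1$, and give each of $s_0^\pm$ a demand of~$1$. Every feasible flow then restricts to a $G$-flow. The initial tree consists of $\beta$ and the straight arcs. Its flow is $f_0$ on~$G$ and $D-2$ on~$\beta$.

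For the \SA{} we write the problem in standard form, with a slack variable for each arc of~$G$ and with one redundant node equation deleted.

\begin{lemma}\label{lem:nondeg}
In every basic feasible solution of $\Gns$, the tree is the set of free arcs and contains~$\beta$. The linear program is non-degenerate, the \SA{} and the \NSA{} have the same possible runs, and all runs terminate.
\end{lemma}

Our start is also the one that two common initializations find. First, eliminating the initial basic variables gives an equivalent program $\min\{c^\top x: Ax\leq r,\ x\geq0\}$ with $r>0$, whose slack basis is our initial basis. Second, suppose that a feasible flow is computed by the algorithm of Edmonds and Karp~\cite{EK72}, ignoring costs. It first sends $D$ units over~$\beta$. The remaining two units can get from $t_0^\pm$ to $s_0^\pm$ only along straight arcs and backwards over~$\beta$. This gives our initial flow, and by Lemma~\ref{lem:nondeg} the flow determines the tree.

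\subsection{The \NSA{} implicitly solves \SubsetSum}\label{sub:ns}

Deleting $\beta$ splits the tree into an $s$-side and a $t$-side. If we pull the potentials of the two sides apart, all residual arcs from the $s$-side to the $t$-side get cheaper at the same rate. The arc that becomes tight first is therefore also the cheapest one at height~$Y$, and that is the arc Dantzig's rule selects.

\begin{lemma}\label{lem:ns}
The flows of the \NSA{} on $\Gns$, restricted to~$G$, form a sweep. Every entering arc is tight under some certificate for the current $G$-flow.
\end{lemma}

If the instance is unsolvable, then by Lemma~\ref{lem:network} arc~$e$ is never tight under a certificate. So it never enters the basis, and it remains empty. If the instance is solvable, the initially empty and nonbasic arc~$e$ is saturated at some point, so it enters the basis. By Lemma~\ref{lem:nondeg}, the same holds for the flow variable of~$e$ in the \SA{}. This proves Corollary~\ref{cor:basis} and completes the proof of Theorem~\ref{thm:main}.

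\section{Conclusion}\label{sec:conclusion}

The hardness in Theorem~\ref{thm:main} lies in a one-parameter family of optimal solutions, and the algorithms merely have to pass through this family. Lemma~\ref{lem:network} applies to any method that produces a sweep, and it is natural to ask which other pivot rules can be made to do so.

Our approach seems confined to NP, because a flow that uses~$e$ and its certificate form a short witness. We do not know whether the PSPACE-completeness result of Fearnley and Savani~\cite{FS15} extends to the \NSA{}.

\appendix

\section{Omitted proofs of Sections~\ref{sec:prelim} and~\ref{sec:ssp}}

\begin{proof}[Proof of Proposition~\ref{prop:sets}]
We have $w_1^\pm+\dots+w_{i-1}^\pm\leq(2^i-2)M+M<w_i^\pm$. The element of~$S^+$ given by~$I$ equals the element of~$S^-$ given by~$J$ exactly if
\[
M\sum_{i\in I}2^i+\sum_{i\in I}a_i=M\sum_{j\in J}2^j+b .
\]
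Both $\sum_{i\in I}a_i$ and $b$ lie in $[0,M)$. By division with remainder, the equation holds if and only if $I=J$ and $\sum_{i\in I}a_i=b$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gadget}]
(i) Let $p_i:=f(s_{i+1},s_i)$ and $q_i:=f(s_i,t_{i+1})$. We claim that
\[
0<p_i-q_i<3^{i+1}.
\]
For $i=0$ the difference lies in $[1,2]$. For $i\geq1$, conservation at~$s_i$ gives $p_i-q_i=p_{i-1}+f(s_i,t_{i-1})$. This is at most $2\cdot3^i$ by the capacities, and it is positive because $p_{i-1}>q_{i-1}\geq0$ by induction.

The claim shows that the straight arc $(s_{i+1},s_i)$ carries flow and that the crossing arc $(s_i,t_{i+1})$ is unsaturated. If $q_i>0$, the crossing arc is free. If $q_i=0$, then $p_i<3^{i+1}$ and the straight arc is free. Reversing all arcs and exchanging each $s_j$ with~$t_j$ maps the gadget to itself and preserves admissibility. So, likewise, $(t_i,t_{i+1})$ carries flow, $(s_{i+1},t_i)$ is unsaturated, and one of the two is free.

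(ii) As $(s_{i+1},s_i)$ carries flow, $\pi(s_i)\geq\pi(s_{i+1})$. As $(s_i,t_{i+1})$ is unsaturated, $\pi(s_i)\geq\pi(t_{i+1})-K_i$. One of these arcs is free and hence tight. Arguing in the same way at~$t_i$, we obtain
\[
\pi(s_i)=\max\{\pi(s_{i+1}),\,\pi(t_{i+1})-K_i\},\qquad
\pi(t_i)=\min\{\pi(t_{i+1}),\,\pi(s_{i+1})+K_i\}.
\]
By downward induction, $\pi(t_i)=-\pi(s_i)=y_i$, where
\[
y_{n+1}:=y,\qquad y_i:=\min\{y_{i+1},\,K_i-y_{i+1}\}.
\]

Let $S_i:=\{z+\sum_{j\in I}w_j: I\subseteq\{1,\dots,i\}\}$, so that $S_0=\{z\}$ and $S_n=S$. Fix $i\geq1$. The reflection $x\mapsto K_i-x$ replaces $I$ by its complement in $\{1,\dots,i\}$. Thus $S_i$ is the union of $S_{i-1}$ and its mirror image. Since $w_i\geq w_1+\dots+w_{i-1}$, all points of $S_{i-1}$ are at most $K_i/2$. The point $y_i$ is also at most $K_i/2$, and it is $y_{i+1}$ or the mirror image of $y_{i+1}$. Therefore
\[
\dist(y_{i+1},S_i)=\dist(y_i,S_i)=\dist(y_i,S_{i-1}).
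\]
Applying this for $i=n,\dots,1$ gives $\dist(y,S)=|y_1-z|$. Finally, $K_0=2z$, so
\[
y_0=\min\{y_1,\,2z-y_1\}=z-|y_1-z|=z-\dist(y,S).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:network}]
Normalize the certificate so that $\pi(t)=-\pi(s)=y$. By Lemma~\ref{lem:gadget}(ii), applied to both gadgets, the reduced cost of~$e$ is
\[
z^++z^--\tfrac12+\pi(s_0^+)-\pi(t_0^-)=\dist(y,S^+)+\dist(y,S^-)-\tfrac12 .
\]
If the instance is unsolvable, then $S^+$ and $S^-$ are disjoint sets of integers by Proposition~\ref{prop:sets}. The two distances then add up to at least~$1$, so the reduced cost is positive and $e$ is empty. If the instance is solvable, take $y\in S^+\cap S^-\subseteq[0,Y]$. Some flow of the sweep has a certificate of height~$y$. Under it, $e$ has reduced cost $-\frac12$, so this flow saturates~$e$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ssp}]
The straight arcs and the four new arcs form four internally disjoint $s$-$t$-paths of cost~$0$ and bottleneck capacity~$1$, and all other arcs have positive cost. As long as only these paths carry flow, no residual arc has negative cost. So the first four iterations send one unit along each of them, which gives $f_0$ on~$G$. The new arcs are now saturated. Their reverses enter~$s$ or leave~$t$, and so lie on no simple $s$-$t$-path. From here on, the algorithm thus runs in~$G$. Since capacities are integral, it produces finitely many $G$-flows $f_0,\dots,f_N$.

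We use the usual distance potentials~\cite{EK72}. Let $\pi_0:=0$, and suppose that $\pi_k$ is a certificate for~$f_k$, where $k<N$. Then the residual network of~$f_k$ in~$G$ has no negative cycle. In this network $t$ is reachable from~$s$, and hence so is every node, by Lemma~\ref{lem:gadget}(i). Let $\pi_{k+1}(v)$ be the distance from $s$ to~$v$. Then $\pi_{k+1}$ is a certificate for~$f_k$ under which the augmenting path is tight, so it is also a certificate for~$f_{k+1}$.

By convexity, $f_k$ has certificates of all heights between those of $\pi_k$ and~$\pi_{k+1}$. For~$f_N$, the sink is not reachable from~$s$. Raising $\pi_N$ by a common amount on all unreachable nodes lowers the reduced cost of no residual arc. So $f_N$ has certificates of all heights from that of~$\pi_N$ upwards. As $\pi_0$ has height~$0$, these intervals together cover $[0,\infty)$.
\end{proof}

\section{Omitted proofs of Section~\ref{sec:ns}}

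\begin{proof}[Proof of Lemma~\ref{lem:nondeg}]
Consider any feasible flow. The arcs of~$G$ that leave~$s$ have total capacity $4\cdot3^{n+1}<D$, so $\beta$ is free. Together with Lemma~\ref{lem:gadget}(i), this shows that the free arcs connect all nodes. In a basic feasible solution all free arcs belong to the tree, so they are exactly the tree.

Let $\nu$ be the number of nodes and $m$ the number of arcs of~$G$. The standard form has $m+\nu-1$ independent equations. A feasible solution has one positive variable for each arc of~$G$, and a further one for each free arc of~$\Gns$. These are at least $m+\nu-1$, so the program is non-degenerate. Its nonbasic variables are therefore the flow variables of the empty arcs and the slacks of the saturated arcs. Increasing one of them, with the others kept at zero, sends flow around the cycle that the corresponding residual arc closes in the tree. So both algorithms see the same reduced costs and have the same pivots. The feasible region is bounded and, by non-degeneracy, each pivot strictly lowers the cost. Hence every run terminates.
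\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ns}]
Let $T$ be the current tree and $f$ the current $G$-flow. By Lemma~\ref{lem:nondeg}, $T-\beta$ consists of two trees $T_s\ni s$ and $T_t\ni t$. For $y\in\mathbb{R}$, let $\pi^T_y$ be the unique potential with values $-y$ at~$s$ and $y$ at~$t$ under which all arcs of $T-\beta$ are tight. Arc~$\beta$ is tight for $y=Y$, so the algorithm uses the reduced costs of~$\pi^T_Y$. Call a residual arc of~$G$ \emph{critical} if it leads from $T_s$ to~$T_t$. As $y$ grows, the reduced costs of all critical arcs fall at rate~$2$, and no other residual arc of~$G$ gets cheaper.

We maintain a number $y\in[0,Y]$ such that $\pi^T_y$ is a certificate for~$f$. Initially $y=0$ works, because $\pi^T_0=0$ and $f=f_0$. Let $y'$ be the largest number in $[y,Y]$ for which $\pi^T_{y'}$ is a certificate for~$f$. By convexity, $f$ has certificates of all heights in $[y,y']$. If $y'=Y$, the algorithm stops.

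If $y'<Y$, then some critical arc is tight under $\pi^T_{y'}$. Passing from $\pi^T_{y'}$ to $\pi^T_Y$ lowers the reduced cost of every critical arc by $2(Y-y')$ and leaves all others non-negative. So the algorithm does not stop, and Dantzig's rule selects an arc that is tight under $\pi^T_{y'}$. Within~$G$, the pivot changes the flow only on this arc and on $T-\beta$, all of which are tight. Hence $\pi^T_{y'}$ is a certificate for the new flow. For the new tree~$T'$, all arcs of $T'-\beta$ are tight as well, so $\pi^{T'}_{y'}=\pi^T_{y'}$, and we continue with $y'$ in place of~$y$.

The run is finite by Lemma~\ref{lem:nondeg}, and it can end only with $y'=Y$. So the intervals $[y,y']$ cover $[0,Y]$.
\end{proof}

\end{document}
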